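# The Exact Tracking Capacity of Agent Networks with Randomly Failing Finite-Rate Links

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network of agents observes a linear, possibly unstable, Gauss–Markov field. Each agent sees part of the field and exchanges one message per sampling period with each neighbor. The rates of the links vary, and drop to zero, according to a Markov chain. We determine exactly when every agent can track the whole field with bounded mean-squared error, or with a bounded moment of any higher order. The answer is a finite set of spectral inequalities, valid for every dynamics matrix, observation model, and undirected graph. The inequalities are necessary even if all agents know all link rates in advance. They are sufficient even if each agent knows only the past rates of its own links. The estimator that attains the threshold also obeys an error bound for every individual sequence of link rates.

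**Index Terms:** distributed estimation, tracking capacity, link failures, data-rate theorem, network coding.

## I. Introduction

A centralized Kalman filter tracks every detectable linear system with bounded mean-squared error (MSE). When the observations are spread over a network, the field keeps evolving while information travels, and a sufficiently unstable field may outrun the agents. Khan, Kar, Jadbabaie, and Moura [2] called the largest tolerable instability the *network tracking capacity*. Das and Moura [1] derived such a threshold for their consensus+innovations Kalman filter.

These thresholds are sufficient conditions for particular filters. Over reliable links that carry real numbers, other estimators have no threshold at all [3]–[5]. A limit that binds every estimator must therefore come from the links, which in practice carry finitely many bits and sometimes fail. This paper computes that limit.

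For a set $S$ of agents, let $\mu_k(S)$ be the product of the $k$ largest eigenvalue moduli among the modes that $S$ cannot observe. Let $C_S$ be the number of bits that can enter $S$ in one period. When the rates are independent over time, our theorem says that all agents can have bounded MSE if and only if
$$\mu_k(S)^{2/k}\;\mathbb E\big[2^{-2C_S/k}\big]<1\qquad\text{for all nonempty }S\text{ and all }k .$$
For Markov rates, a spectral radius replaces the expectation. No coordinator or side channel is needed to reach this threshold.

Earlier work on such limits falls into three groups.

(a) *Lossy links with real-valued packets.* After [6], exact thresholds were found for one sensor and an erasure network [7], and for two sensors linked directly to one receiver [8]. Only the fastest unobserved mode matters there.

(b) *One finite-rate link.* The constant-rate threshold is due to Nair and Evans [9]. Independent and Markov rates are treated in [10], [11], where the conditions are exact for scalar systems and leave a gap for vector systems. Noisy links are related to anytime capacity in [12].

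(c) *Several sensors with limited communication.* The tight conditions in [13], [14] concern average rates and restrict the Jordan structure seen by the sensors. Cut conditions for linear time-invariant networks appear in [15]. Closest to our question, Liu, Conti, Mitter, and Win [16] give a sufficient condition and a separate necessary condition for bounded errors in noisy networks.

To our knowledge, no exact MSE condition has been published for networks with random finite rates. Our necessity proof applies the entropy-power argument of [9], [10] to each cut. The main contribution is sufficiency, which does not follow by combining a single-link code with a network code. The MSE is governed by rare outages, during which the network splits into parts that know nothing about each other. Each part must keep working and must divide its links correctly among the modes. Moreover, the error probability of an ordinary random code is too large near the threshold.

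Our estimator builds on matroid-based packing of arborescences [17], backpressure and its sample-path analysis [18], [19], its multicast version [20], linear network coding in generations [21], [22], Slepian–Wolf binning [23], and the use of linearity in anytime codes [24].

Section II gives the model and Section III the estimator. Section IV bounds its error. Section V proves the capacity theorem, Section VI evaluates it on examples, and Section VII concludes. Proofs of the lemmas are in Appendices A–C, and proofs of the theorems are in Appendices D–F.

## II. Field, Observation, and Communication Models

Logarithms are to base 2, and $|\cdot|$ is the Euclidean norm. We fix $p\ge2$; the MSE is the case $p=2$.

### A. Physical layer and local observations

The field $x_i\in\mathbb R^M$ and the observation of agent $n\in\mathcal V=\{1,\dots,N\}$ obey
$$x_{i+1}=Ax_i+v_i,\qquad z^n_i=H_nx_i+r^n_i,\qquad i\ge0 .$$
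For $S\subseteq\mathcal V$, the subspace that the agents of $S$ cannot jointly observe is
$$U_S=\bigcap_{n\in S}\ \bigcap_{t=0}^{M-1}\ker (H_nA^t),\qquad U_\emptyset=\mathbb R^M .$$
It is $A$-invariant. For $1\le k\le\dim U_S$, let $\mu_k(S)$ be the product of the $k$ largest moduli of the eigenvalues of $A|_{U_S}$, counted with algebraic multiplicity. The model is *globally detectable* if $A|_{U_{\mathcal V}}$ is stable.

### B. Cyber layer: communication

Each edge of an undirected graph on $\mathcal V$ gives two directed links. Let $E$ be the number of links. In slot $i$, after observing $z^l_i$, agent $l$ offers a binary string to its neighbor $n$. The first $\rho_{ln}(i)\in\{0,1,\dots,\infty\}$ bits arrive before slot $i+1$. The rate into a set $S$ is
$$C_S(i)=\sum_{l\notin S,\ n\in S}\rho_{ln}(i).$$

### C. Modeling assumptions

**Assumption 1 (Gaussian noises).** The vectors $x_0$, $v_i\sim\mathcal N(0,V)$, and $r_i^n\sim\mathcal N(0,R_n)$ are independent and Gaussian, and $V\succ0$.

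**Assumption 2 (Two-way links).** We have $\rho_{ln}(i)>0$ if and only if $\rho_{nl}(i)>0$. Both ends know these two numbers at the end of slot $i$.

If the two directions have equal rates, this knowledge is automatic, since each end counts the bits that it receives.

**Assumption 3 (Markov rates).** The rates in slot $i$ are functions of $\sigma_i$, where $(\sigma_i)$ is a stationary irreducible finite Markov chain with transition matrix $\Pi$. The chain is independent of $x_0$ and the noises.

Different links may be arbitrarily correlated. All agents know the model parameters.

An estimator is **local** if each agent's messages and estimates depend only on its own observations, the bits it has received, and the past rates of its own links. It is **clairvoyant** if the agents may also use the whole sequence $(\sigma_i)_{i\ge0}$ and independent shared randomness. An estimator **tracks** the field if
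$$\sup_i\ \mathbb E|x_i-\hat x^n_i|^p<\infty\qquad\text{for every }n\in\mathcal V .$$

## III. Distributed Filtering and Prediction

In Sections III and IV the model is globally detectable. The rates are an arbitrary deterministic sequence that satisfies Assumption 2 and is bounded by an integer $\bar\rho$.

### A. Modes and time scales

Let $2^{a_1},\dots,2^{a_J}$ be the distinct eigenvalue moduli of $A$ that are at least one. *Mode $j$* is the real invariant subspace $X_j$ belonging to all eigenvalues of modulus $2^{a_j}$. After a change of coordinates, which affects only constants, the $X_j$ and the stable subspace are orthogonal coordinate subspaces. The stable component of the field has bounded moments and is estimated by zero.

Each $U_S$ is the direct sum of its intersections with these subspaces. Put
$$m_j(S)=\dim(U_S\cap X_j).$$
Let $P^j_l$ be the orthogonal projection in $X_j$ with kernel $U_{\{l\}}\cap X_j$. By detectability, $G_j=\sum_lP^j_l$ is invertible.

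The map $x\mapsto P^j_l(A^{M-1}x)^j$ vanishes on $U_{\{l\}}$. Hence agent $l$ can form from its last $M$ observations the pseudo-observation
$$\tilde z^{\,l,j}_i=P^j_lx^j_i+\eta^{l,j}_i ,$$
where $\eta^{l,j}_i$ is a fixed linear function of $v_{i-M+1},\dots,v_{i-1}$ and $r^l_{i-M+1},\dots,r^l_i$.

The estimator has positive integer parameters $\lambda,T,K,F$ and a quantization step $\beta$. They are chosen large in this order.

- A *symbol* is an element of $\mathbb F_q$, where $q$ is a prime with $2^{F-1}<q<2^F$.
- *Block* $b\ge0$ consists of the slots $bL,\dots,(b+1)L-1$, where $L=\lambda F$.
- The blocks are grouped consecutively into *epochs* of $T$ blocks.
- *Generation* $g\ge1$ is released at time $t_g=gKL$, the start of block $gK$.

Put $\alpha_j=\lceil\lambda a_j\rceil+1$ and $\kappa_j=\alpha_jK$.

### B. Encoding and mixing

Each mode is coded separately. We fix $j$ and omit it where possible.

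At time $t_g$, agent $l$ rounds $\tilde z^{\,l}_{t_g}/\beta$ to an integer vector $Y^l_g$. It computes the symbols
$$\big\lfloor q\,\{\langle\theta^l_{g,k},Y^l_g\rangle\}\big\rfloor,\qquad k=1,\dots,M\kappa_j,\tag{1}$$
where braces denote the fractional part. The real vectors $\theta$ are fixed in Lemma 3. Write $\chi_g(Y_g)$ for the list of all $NM\kappa_j$ symbols of the network.

For each generation, an agent holds linear combinations of these symbols. It stores each with its coefficient vector, called its *label*. At release, it holds the unit vectors of its own symbols. Labels have entries in $\mathbb Z[\tau]$, where $\tau$ is a finite family of indeterminates.

Suppose that, at the start of a block, $l$ holds labels $w_1,\dots,w_d$ and $n$ holds $d'$ labels of the same generation. The $u$-th packet of that generation sent from $l$ to $n$ in the block, $u\le\lambda\bar\rho$, has label
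$$\sum_{v=1}^d\tau_{l,n,d,d',u,v}\,w_v .\tag{2}$$
At the end of the block, the receiver goes through its packets in a fixed order. It keeps each one whose label is independent, over $\mathbb Q(\tau)$, of those it holds.

The network keeps at most $N^2M\kappa_j$ labels per generation. All labels therefore belong to a finite set that does not depend on $F$. Substitute integers for $\tau$ so that every nonzero minor formed from this set stays nonzero. For large $F$ these minors are also nonzero modulo $q$. A packet consists of the name of its label and the corresponding combination of symbols in $\mathbb F_q$.

A generation is **complete** at an agent if, for every $S\subseteq\mathcal V$, its labels restricted to the symbols of the agents outside $S$ have rank at least $\kappa_jm_j(S)$. Let $g_n(b)$ be the oldest generation that is not complete at $n$ at the start of block $b$. Then $g_n(b)\le\lfloor b/K\rfloor+1$.

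### C. Communication in a block

On each edge, the first $h$ slots of positive rate in a block are used to exchange headers, at one bit per slot. For the rest of the block, each link $(l,n)$ serves one mode and carries packets of generation $g_n(b)$ of that mode.

The index $g_n(b)$ is unbounded, so the two ends share a pointer for each link and mode, initially 1. In each completed header exchange, $n$ moves the pointer to the point nearest $g_n(b)$ among four choices: its present value, that value $\pm1$, and $\lfloor b/K\rfloor+1$. A flag tells whether the pointer is now correct. If it is not, the packets of that mode on the link are *stale* and carry dummy bits. Dummy packets are also sent if generation $g_n(b)$ has not been released.

The header contains these moves and flags, the number $d'$ for each mode, and the counters $Q$ defined below. We take $h$, independent of $F$, long enough for a header and for the name of a label.

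Let $c_{ln}(b)$ be the number of whole packets delivered in block $b$, dummy or not. Both ends know it at the end of the block. If the link can carry $R\le\lambda\bar\rho F$ bits in the block, then for large $F$
$$\lambda\bar\rho\ \ge\ c_{ln}(b)\ \ge\ \frac{R-h\bar\rho}{F+h}-1\ \ge\ \frac RF-2 .\tag{3}$$

### D. Sharing the links among the modes

Agent $n$ keeps a deficit $D^{n,j}$ for each mode. Agent $l$ keeps counters $Q^{n,j,o}_l$. These record the imbalance at $l$ of a fictitious flow of mode $j$ from origin $o$ to destination $n$, with $Q^{n,j,o}_o\equiv0$. All deficits and counters are reset to zero at the start of each epoch. Put $\zeta=2\ln(NJ+1)$. Each block has three steps, with ties broken by a fixed rule.

1. For each $j$, agent $n$ considers integers $0\le d^{n,j}\le\alpha_j+\lambda$ and $0\le f^{n,j}_o\le M(\alpha_j+\lambda)$ such that
$$\sum_{o\notin S}f^{n,j}_o\ge d^{n,j}m_j(S)\quad\text{for all }S.\tag{4}$$
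It picks those that minimize
$$T^{-3/2}\sum_oQ^{n,j,o}_nf^{n,j}_o-\frac\zeta T\,e^{\zeta D^{n,j}/T}d^{n,j}.$$

2. Link $(l,l')$ serves a mode $j$ that maximizes
$$\sum_n\max_o\big(Q^{n,j,o}_{l'}-Q^{n,j,o}_l\big)^+ .$$
For each $n$ whose term is positive, set $\varphi^{n,j,o}_{ll'}=c_{ll'}(b)$ for one maximizing $o$. All other flows $\varphi$ on the link are zero.

3. At the end of the block, $D^{n,j}$ increases by $\alpha_j+\lambda-d^{n,j}$. For $l\ne o$, $Q^{n,j,o}_l$ changes by
$$f^{n,j}_o\mathbf 1_{l=n}+\sum_{l'}\big(\varphi^{n,j,o}_{ll'}-\varphi^{n,j,o}_{l'l}\big).$$

If a header exchange fails, then $c_{ll'}(b)=0$ and step 2 needs no decision. Thus every step is local. The counters, labels, and pointers depend only on the rates.

### E. Filter and prediction updates

For an integer array $Y=(Y^l_g)$ of mode $j$, put $B=A^{KL}|_{X_j}$, $\xi_0=0$, and
$$\xi_g(Y)=G_j^{-1}\sum_lY^l_g,\qquad 
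\nu_g(Y)=\max\Big\{\max_l|Y^l_g-P_l\xi_g|,\ \frac{|\xi_g-B\xi_{g-1}|}{\|B\|}\Big\}.$$
The seminorm $\nu_g$ measures how much noise is needed to explain $Y_g$. With a model constant $h_0$ fixed in Appendix C, define
$$W_g(Y)=\max_{1\le s\le g}\ \sum_{u=s}^g\big(\log(1+\nu_u(Y))-h_0\big).$$

In block $b$, agent $n$ sets $g=g_n(b)-1$. Among the arrays consistent with all symbols that it holds from generations $1,\dots,g$, it picks $Y'$ minimizing $W_g$. Its filter estimate of $x^j_{t_g}$ is $\beta\xi_g(Y')$, which is zero if $g=0$. Its estimate of $x_i^j$ is the prediction $A^{i-t_g}\beta\xi_g(Y')$, with $t_0=0$.

## IV. Error Analysis

Let $c_S(b)$ be the number of packets that enter $S$ in block $b$. Let $c^j_S(b)$ count those on links that serve mode $j$. Define $\Delta_b$ as the least integer $\Delta\ge-\lambda$ such that
$$\sum_jm_j(S)(\alpha_j-\Delta)^+\le c_S(b)\qquad\text{for all nonempty }S.\tag{5}$$
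It is the common shortfall of the modes under a planner who knows all rates of the block in advance. No agent knows $\Delta_b$, yet the local rule almost matches this planner.

**Lemma 1 (Link sharing).** *If $T$ is large, then for every epoch, mode $j$, and nonempty $S$,*
$$\sum_{b\in\text{epoch}}c^j_S(b)\ \ge\ m_j(S)\sum_{b\in\text{epoch}}(\alpha_j-\Delta_b-1).$$

The next lemma turns packet counts into a bound on delay.

**Lemma 2 (Delay).** *If $K$ is large, then for every mode $j$, agent $n$, and block $b$,*
$$\alpha_j\big(b-(g_n(b)-1)K\big)\ \le\ \max_{0\le s\le b}\sum_{u=s}^{b-1}(\Delta_u+2)+(2\alpha_j+1)K .$$

Complete generations can be decoded, whichever packets completed them.

**Lemma 3 (Decoding).** *For all large $F$, the vectors $\theta$ and the step $\beta$ can be chosen so that the following holds. There are functions $\Psi^j_g$ of $x_0$ and the noises alone, with $\sup_g\mathbb E(\Psi^j_g)^p<\infty$. At any agent where generations $1,\dots,g$ of mode $j$ are complete, the filter estimate of $x^j_{t_g}$ has error at most $\Psi^j_g$.*

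To combine the lemmas, define the shortfall of block $b$ in bits per dimension:
$$\delta_b=\max\Big\{-L,\ \max_{S\neq\emptyset,\ k}\ \frac1k\Big(L\log\mu_k(S)-\sum_{i\in\text{block }b}C_S(i)\Big)\Big\}.$$

**Theorem 1 (Every sequence of rates).** *Let the model be globally detectable and satisfy Assumption 1. Fix $\bar\rho<\infty$ and $\varepsilon>0$. For arbitrarily large $L$, there are a deterministic local estimator and a constant $C_0$ with the following property. For every rate sequence bounded by $\bar\rho$ that satisfies Assumption 2, every agent $n$, and every slot $i$ in block $b$,*
$$\big(\mathbb E|x_i-\hat x^n_i|^p\big)^{1/p}\ \le\ C_0\max_{0\le s\le b}\ 2^{\sum_{u=s}^{b-1}(\delta_u+\varepsilon L)} .$$

The theorem needs no probabilistic model of the links and no bound on the length of an outage.

## V. Tracking Capacity

We return to Assumption 3 and allow infinite rates, with $2^{-\infty}=0$. For $t>0$, let $\Lambda_S(t)$ be the spectral radius of
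$$\Pi_{S,t}=\Pi\operatorname{diag}\big(2^{-tC_S(\sigma)}\big)_\sigma .$$
If the rates are independent over time, then $\Lambda_S(t)=\mathbb E\,2^{-tC_S}$. Define
$$\Gamma=\max_{\emptyset\ne S\subseteq\mathcal V}\ \ \max_{1\le k\le\dim U_S}\ \mu_k(S)^{1/k}\,\Lambda_S(p/k)^{1/p},\tag{6}$$
with $\Gamma=0$ if there is no such pair $(S,k)$.

**Theorem 2 (Necessity).** *Under Assumptions 1 and 3, if a clairvoyant estimator tracks the field, then $\Gamma<1$.*

**Theorem 3 (Tracking capacity).** *Under Assumptions 1–3, the following are equivalent:*

1. *$\Gamma<1$;*
2. *a deterministic local estimator tracks the field;*
3. *a clairvoyant estimator tracks the field.*

Multiplying $A$ by $t>0$ multiplies $\Gamma$ by $t$. In the normalization of [1], [2], the tracking capacity is therefore
$$\mathcal C=\|A\|_2/\Gamma .$$
The dynamics $tA$ can be tracked exactly when $\|tA\|_2<\mathcal C$.

Neither detectability nor connectedness is assumed. The choice $S=\mathcal V$ in (6) gives global detectability. The other sets give the requirements on the network, which simplify in three cases.

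- *Reliable real-valued links, connected graph.* Here $\Lambda_S=0$ for all proper $S$. Detectability suffices, in agreement with [4], [5].
- *Real-valued links that fail independently over edges and slots.* Only $k=1$ matters. The product of $\mu_1(S)^p$ and the failure probabilities of the edges entering $S$ must be less than one. This is the form found in [7], [8].
- *Constant rates.* The condition becomes $C_S>\log\mu_k(S)$ for all $S$ and $k$.

## VI. Evaluation on Examples

We take $p=2$, with failures independent over edges and slots.

**A ring.** Five agents form a cycle, agent $n$ observes coordinate $n$, and $A=t\operatorname{diag}(1,1,\frac12,\frac12,\frac12)$. Each edge carries 6 bits each way with probability $3/4$, and nothing otherwise. The worst set is a single agent that observes a slow coordinate. Its terms in (6) are as follows.

| $k$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
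| term divided by $t$ | 0.2502 | 0.2617 | 0.2356 | 0.2431 |

Thus $\mathcal C=256/67\approx3.82$. Unlimited packet size would give 4, and replacing each rate by its mean would give about 6.73. The binding constraint involves neither the fastest eigenvalue alone nor all the unobserved ones.

**A field of fifty sites.** The simulation in [1] has $M=50$ and $\|A\|_2=1.05$, and sends 50 real numbers per link and slot. Suppose instead that each link carries 8 bits and is down half of the time. On any connected graph, every term of (6) with $S\ne\mathcal V$ has square at most
$$1.05^2\Big(\tfrac12+\tfrac12\,2^{-16/50}\Big)<0.993 .$$
So every globally detectable field of this size and norm can be tracked over such links.

## VII. Conclusions

**Summary.** All agents of a network with Markov link rates can track a linear Gaussian field if and only if $\Gamma<1$.

**Contributions.** (a) The threshold is exact, including the boundary case, with no restriction on Jordan structure, sensor overlap, or topology. (b) Advance global knowledge of the links does not raise it. (c) The estimator satisfies an error bound on every individual sequence of rates.

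**Scope.** We determine when the error can be bounded, and we do not minimize it. The estimator uses long blocks, and its decoder searches over the whole past. The proof needs two-way links, and Lemma 1 uses the requirement that every agent track the field.

## Appendix

### Proof of Lemmas

#### A. Proof of Lemma 1

We use the following theorem of Durand de Gevigney, Nguyen, and Szigeti [17].

> Let the elements of a finite matroid of rank $r$ be placed at the vertices of a directed multigraph, so that the elements at each vertex are independent. Suppose that every nonempty vertex set $S$ is entered by at least $r-r(S)$ arcs, where $r(S)$ is the rank of the elements placed in $S$. Then there are arc-disjoint arborescences, one for each element and rooted at its vertex, such that the elements whose arborescences contain any given vertex form a base.

*Step 1: a planner's decision.* Fix a block $b$ and put $d_j=(\alpha_j-\Delta_b)^+$. For mode $j$, place a basis of the range of $P^j_l$ at each agent $l$. In the resulting linear matroid, the elements placed in $S$ have rank $\dim X_j-m_j(S)$. Take the direct sum, over $j$, of $d_j$ copies of this matroid. Replace each link $(l,l')$ by $c_{ll'}(b)$ parallel arcs. Then (5) is the hypothesis of the quoted theorem.

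Let $f^{n,j}_o$ count the arborescences of mode $j$ that are rooted at $o$ and contain $n$. Let $\varphi^{n,j,o}$ be the sum of their paths from $o$ to $n$, and put $d^{n,j}=d_j$. This decision has four properties.

- It satisfies (4) and the range constraints, by the base property.
- It leaves every $Q$ unchanged, by flow conservation.
- It increases each $D^{n,j}$ by at most $\Delta_b+\lambda$.
- Let $c^j_{ll'}$ count the arcs of $(l,l')$ used by mode $j$. Then $\sum_jc^j_{ll'}\le c_{ll'}(b)$, and $\sum_o\varphi^{n,j,o}_{ll'}\le c^j_{ll'}$ for each $n$.

*Step 2: comparison.* Let $c$ denote constants independent of $T$, $K$, and $F$. Consider
$$\Phi=\sum_{n,j}e^{\zeta D^{n,j}/T}+\tfrac12T^{-3/2}\sum_{n,j,o,l}\big(Q^{n,j,o}_l\big)^2 .$$
Each counter changes by at most $c$ per block, so $D^{n,j}/T\le c$ during an epoch. By Taylor's formula, the change of $\Phi$ in one block is at most its first-order term plus $cT^{-3/2}$.

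The first-order term is the sum of three parts: a quantity that does not depend on the decisions, the objectives of step 1 in Section III-D, and
$$-T^{-3/2}\sum_{(l,l')}\sum_{n,j,o}\varphi^{n,j,o}_{ll'}\big(Q^{n,j,o}_{l'}-Q^{n,j,o}_l\big).$$
Among flows with the fourth property above, step 2 minimizes this last sum. The first-order term of the local rule is therefore at most that of the planner. Since $\Delta_b+\lambda\ge0$,
$$\Phi_{b+1}\le\Big(1+\frac\zeta T(\Delta_b+\lambda)\Big)\Phi_b+cT^{-3/2}.$$
At the start of an epoch, $\Phi=NJ$. For large $T$, at its end,
$$\Phi\le(NJ+1)\exp\Big(\frac\zeta T\sum_b(\Delta_b+\lambda)\Big)\le c ,$$
where we used $\Delta_b\le\max_j\alpha_j$. Hence, at the end of the epoch, $|Q^{n,j,o}_l|\le cT^{3/4}$ and $D^{n,j}\le\sum_b(\Delta_b+\lambda)+T/2$. The second bound says that
$$\sum_bd^{n,j}(b)\ge\sum_b\big(\alpha_j-\Delta_b-\tfrac12\big).\tag{7}$$

*Step 3: cuts.* Assume $m_j(S)\ge1$, since otherwise there is nothing to prove. Fix $n\in S$. For $o\notin S$, sum the updates of $Q^{n,j,o}_l$ over $l\in S$ and over the epoch. This shows that the total flow $\varphi^{n,j,o}$ on links entering $S$ is at least $\sum_bf^{n,j}_o(b)-cT^{3/4}$.

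The sum of these flows over $o\notin S$ is at most $\sum_bc^j_S(b)$. Now apply (4) and (7), with $T$ so large that $NcT^{3/4}\le T/2$. ∎

#### B. Proof of Lemma 2

Fix $j$ and put $g(u)=\min_ng_n(u)$. It suffices to prove the bound with $g(b)$ in place of $g_n(b)$. Call block $u$ *busy* if $g(u)K\le u$. If $b$ is not busy, the bound is immediate.

Otherwise let $s,\dots,b$ be the maximal run of busy blocks ending at $b$. Block 0 is not busy, and $g(\cdot)$ is nondecreasing, so $s=g(s)K$. Put
$$x=\lfloor b/K\rfloor+1-g(s).$$
Then $g(b)-g(s)+1\le x\le(b-s)/K+1$.

*Step 1: stale packets.* For $s\le u<b$, both $g_n(u)$ and $\lfloor u/K\rfloor+1$ lie in $[g(s),g(s)+x]$. After the first header exchange in this period, a pointer is therefore within $x$ of its target. The target moves by at most $x$ in total. Every later exchange that leaves the pointer wrong reduces the distance by at least one. So each link has at most $2x+1\le3x$ blocks with stale packets of mode $j$. In all, at most $3xE\lambda\bar\rho$ such packets are stale.

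*Step 2: a shrinking cut.* Fix a generation $g$ for which $I_g=\{u\in[s,b):g(u)=g\}$ is nonempty. Let $t$ be the last block of $I_g$. Write $\mathcal L_l(u)$ for the span, over $\mathbb Q(\tau)$, of the labels of this generation held by $l$ at the start of block $u$.

Some agent $n$ is incomplete at the start of block $t$. So, for some $S_*$, its labels restricted to the symbols outside $S_*$ have rank $R<\kappa_jm_j(S_*)$. Let $\mathcal Y_0$ be the span of the unit vectors of the agents in $S_*$, and put
$$\mathcal Y=\mathcal Y_0+\mathcal L_n(t),\qquad S_u=\{l:\mathcal L_l(u)\subseteq\mathcal Y\},\quad u\in I_g .$$
Then $\dim\mathcal Y-\dim\mathcal Y_0=R$. The sets $S_u$ decrease and contain $n$. They lie in $S_*$, because $R<M\kappa_j$. By the definition of completeness, every member of $S_u$ is incomplete. Thus every packet of mode $j$ that enters $S_u$ in block $u$ is stale or belongs to generation $g$.

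*Step 3: few packets cross the cut.* Call a delivered packet of generation $g$ *crossing* if it is sent in a block $u\in I_g\setminus\{t\}$ from some $l\notin S_u$ to some $l'\in S_{u+1}$. We claim that there are at most $R$ crossing packets.

We use an elementary fact. Suppose the new indeterminates in (2) occur neither in $w_1,\dots,w_d$ nor in a spanning set of a subspace $\mathcal Z$. If some $w_v\notin\mathcal Z$, then the label (2) is not in $\mathcal Z$. Indeed, apply a linear functional, free of these indeterminates, that vanishes on $\mathcal Z$ but not on $w_v$.

For a crossing packet, $\mathcal L_l(u)\not\subseteq\mathcal L_{l'}(u)$. No earlier block delivered a packet of this generation on this link with the same pair $(d,d')$. Otherwise, in the first such block the two agents held the same labels as now. By the fact, the receiver would have gained a label, so $d'$ would have grown.

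List the crossing packets chronologically, breaking ties arbitrarily. The new indeterminates of each are absent from its sender's labels and from the labels of its predecessors. The predecessors and $\mathcal Y_0$ span a subspace of $\mathcal Y$, whereas $\mathcal L_l(u)\not\subseteq\mathcal Y$. By the fact, the crossing labels are independent modulo $\mathcal Y_0$. They all lie in $\mathcal Y$, which proves the claim.

*Step 4: counting.* The set $S_u$ changes at most $N-1$ times. So all but at most $(N+1)T$ blocks of $I_g$ lie in epochs that are contained in $I_g\setminus\{t\}$ and have $S_{u+1}=S_u$ throughout.

Apply Lemma 1 to these epochs, using $m_j(S_u)\ge m_j(S_*)\ge1$ and Step 3. In the other blocks use $\Delta_u\ge-\lambda$. This gives
$$\sum_{u\in I_g}(\alpha_j-\Delta_u-1)\le\kappa_j+\#\{\text{stale packets of mode }j\text{ in }I_g\}+(N+1)T(\alpha_j+\lambda).$$
Choose $K\ge3E\lambda\bar\rho+(N+1)T(\max_j\alpha_j+\lambda)$. Summing over $g$ and using Step 1,
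$$\sum_{u=s}^{b-1}(\alpha_j-\Delta_u-1)\le\alpha_jK\big(g(b)-g(s)+1\big)+(b-s)+K .$$
Since $s=g(s)K$, this rearranges to the lemma. ∎

#### C. Proof of Lemma 3

Fix $j$, and write $m(S)=m_j(S)$ and $\gamma=MN+1$. Here $c$ denotes constants independent of $F$ and $\beta$. By the Jordan form, $1\le\|B\|\le cF^M2^{a_jK\lambda F}$. Since $\kappa_j\ge(\lambda a_j+1)K$, for large $F$
$$2^{F/2}\|B\|\le q^{\kappa_j}\le2^{\kappa_jF}.\tag{8}$$

*Step 1: counting differences.* Fix $S$ and the previous value $\xi_{g-1}$. We claim that the sum over all integer $y_g$ with $y^l_g=0$ for $l\in S$ satisfies
$$\sum_{y_g}(1+\nu_g)^{-\gamma}\le c\,\|B\|^{m(S)} .\tag{9}$$
For such $y_g$ we have $|P_l\xi_g|\le\nu_g$ for $l\in S$. The kernel of $\sum_{l\in S}P_l$ is $U_S\cap X_j$, so
$$\operatorname{dist}(\xi_g,\,U_S\cap X_j)\le c\,\nu_g .\tag{10}$$

Suppose $\nu_g\le u$, where $u\ge1$. The projection of $\xi_g$ on $U_S\cap X_j$ lies in a fixed ball of radius $u\|B\|$. That ball is covered by at most $(3\|B\|)^{m(S)}$ balls of radius $u$. So $\xi_g$ is within $cu$ of one of that many points. Each point allows at most $(cu)^{MN}$ integer vectors $y_g$, because $|y_g^l-P_l\xi_g|\le u$. Summing over dyadic $u$ proves (9).

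The same count shows that the sublevel sets of $W_g$ are finite. Hence the decoder's minimum exists.

*Step 2: choice of $\theta$.* Call a label matrix complete if it satisfies the rank conditions of Section III-B. Call an integer vector $y=(y^l)_l$ *invisible in generation $g$* if
$$\mathsf M\big(\chi_g(y)+e\big)=0\quad\text{over }\mathbb F_q$$
for some complete label matrix $\mathsf M$ and some vector $e$ with entries in $\{0,1\}$.

By (1), $\chi_g(Y')-\chi_g(Y)\equiv\chi_g(Y'-Y)+e$ for such an $e$. So if a complete agent cannot distinguish $Y'_g$ from $Y_g$, their difference is invisible.

Let $S(y)=\{l:y^l=0\}$. Draw the vectors $\theta^l_{g,k}$ independently and uniformly from the unit cube. The entries of $\chi_g(y)$ that belong to agents outside $S(y)$ are then independent and uniform on $\mathbb F_q$. The other entries are zero. The number of pairs $(\mathsf M,e)$ does not depend on $F$. By completeness,
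$$\mathbb P(y\text{ is invisible})\le c\,q^{-\kappa_jm(S(y))}.\tag{11}$$

A *run* is a sequence $y_s,\dots,y_g$, with $1\le s\le g$, in which each $y_u$ is invisible in generation $u$ and has $m(S(y_u))\ge1$. Let $\tilde\nu_u$ be its seminorms, computed with $\xi_{s-1}=0$. Give the run the weight
$$\prod_{u=s}^g2^{F/4}(1+\tilde\nu_u)^{-\gamma}.$$
Let $\Omega_g$ be the total weight of the runs ending at $g$, with $\Omega_0=0$. Every such run has length one or extends a run ending at $g-1$. Fix the earlier $\theta$ and average over those of generation $g$. By (8), (9), and (11), for large $F$,
$$\mathbb E\,\Omega_g\le(\Omega_{g-1}+1)\,c\,2^{F/4}\,2^{-F/2}\le\tfrac12(\Omega_{g-1}+1).$$
We can therefore fix $\theta$, one generation after another, so that $\Omega_g\le1$ for all $g$. Then *every* run satisfies
$$\frac F4\,(g-s+1)\le\gamma\sum_{u=s}^g\log(1+\tilde\nu_u).\tag{12}$$

*Step 3: cost of the true array.* Put $w_1=x^j_{t_1}$, and $w_g=x^j_{t_g}-Bx^j_{t_{g-1}}$ for $g\ge2$. Let $\omega_0=1$ and
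$$\omega_g=1+\beta^{-1}\Big(|w_g|+\sum_l|\eta^{l,j}_{t_g}|\Big).$$
Since $KL\ge M$, the $\omega_g$ are independent. They are identically distributed for $g\ge2$. The true array $Y$ satisfies
$$|\xi_g(Y)-x^j_{t_g}/\beta|\le c\,\omega_g,\qquad1+\nu_g(Y)\le c_0\,\omega_g\omega_{g-1},$$
with $c_0\ge1$ depending only on the model. Set $h_0=1+\log c_0$. Then $W_g(Y)\le\bar W_g$, where
$$\bar W_g=\max_{1\le s\le g}\Big(2\sum_{u=s-1}^g\log\omega_u-(g-s+1)\Big)^+ .$$
For any fixed $t>0$, a large $\beta$ gives $\mathbb E\,\omega_u^{2t}\le2^{t/2}$ for all $u$. Hence
$$\sup_g\mathbb E\,2^{t\bar W_g}\le1+\sum_{k\ge1}2^{t(k+1)/2-tk}<\infty .\tag{13}$$

*Step 4: the error.* Let $Y'$ be the decoded array and $y=Y'-Y$. Each $y_u$, $u\le g$, is invisible. Also $W_g(Y')\le W_g(Y)\le\bar W_g$. Since $\nu_u$ is a seminorm, for all $s\le g$,
$$\sum_{u=s}^g\log(1+\nu_u(y))\le2\bar W_g+2h_0(g-s+1).$$

Let $y_s,\dots,y_g$ be the longest run that ends the sequence $y$, and let $k=g-s+1\ge0$ be its length. Either $s=1$ or $m(S(y_{s-1}))=0$. In the second case, (10) gives $|\xi_{s-1}(y)|\le c\nu_{s-1}(y)$. In both cases,
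$$\Xi:=\log(1+|\xi_{s-1}(y)|)+\sum_{u=s}^g\log(1+\nu_u(y))\le c+2\bar W_g+2h_0(k+1).$$

If $k\ge1$, then $\tilde\nu_s\le\nu_s(y)+|\xi_{s-1}(y)|$, and $\tilde\nu_u=\nu_u(y)$ for $u>s$. So (12) gives $Fk/4\le\gamma\,\Xi$. For $F\ge16\gamma h_0$, it follows that $Fk\le c(\bar W_g+1)$.

Next, the definition of $\nu_u$ gives
$$1+|\xi_u(y)|\le\|B\|\,(1+\nu_u(y))\,(1+|\xi_{u-1}(y)|).$$
Iterating and using (8),
$$\log(1+|\xi_g(y)|)\le\kappa_jFk+\Xi\le c_1(\bar W_g+1),$$
with $c_1\ge1$ independent of $\beta$. Take $\Psi^j_g=\beta\big(c\,\omega_g+2^{c_1(\bar W_g+1)}\big)$ and $\Psi^j_0=|x^j_0|$. Choose $\beta$ so that (13) holds with $t=c_1p$ for every mode. ∎

### Proof of Theorems

#### D. Proof of Theorem 1

Choose $\lambda\ge(5+2E)/\varepsilon$. Then choose $T,K,F,\beta$ as in Section III and Lemmas 1–3. Every sufficiently large $F$ is allowed.

List the numbers $\alpha_j$ with multiplicities $m_j(S)$, and let $\alpha_{S,k}$ be the sum of the $k$ largest. The left side of (5) equals $\max_{k\ge0}(\alpha_{S,k}-k\Delta)$. Hence
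$$\Delta_b\le\max\Big\{-\lambda,\ 1+\max_{S\ne\emptyset,\,k\ge1}\frac{\alpha_{S,k}-c_S(b)}k\Big\}.$$
Since $\alpha_{S,k}\le\lambda\log\mu_k(S)+2k$, (3) gives
$$F(\Delta_b+2)\le\delta_b+(5+2E)F\le\delta_b+\varepsilon L .\tag{14}$$

Fix the rates. Then $g=g_n(b)-1$ is deterministic. The error in mode $j$ at time $i$ is at most
$$\big\|A^{i-t_g}|_{X_j}\big\|\,\Psi^j_g+\sum_{u=t_g}^{i-1}\big\|A^{i-1-u}|_{X_j}\big\|\,|v^j_u| .$$
Since $\alpha_j/\lambda>a_j\ge0$, its $L^p$ norm is at most a constant times $2^{\alpha_j(i-t_g)/\lambda}$. Moreover, $(i-t_g)/\lambda\le F(b+1-gK)$. Lemma 2 and (14) give the stated bound for each mode. Adding the modes and the stable component completes the proof. ∎

#### E. Proof of Theorem 2

Let $\pi>0$ be the stationary law of the chain. For any $s$ consecutive slots,
$$\pi_{\min}\,\Lambda_S(t)^s\ \le\ \mathbb E\,2^{-t\sum_uC_S(u)}=\pi^{\mathsf T}\Pi_{S,t}^s\mathbf 1\ \le\ \|\Pi_{S,t}^s\|_\infty .\tag{15}$$
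In particular, the $s$-th root of this expectation tends to $\Lambda_S(t)$.

Fix a nonempty $S$, an agent $n\in S$, and $k$ with $\mu=\mu_k(S)>0$. Take a real Schur form of $A|_{U_S}$, with the eigenvalues ordered by decreasing modulus.

*Case 1: $k$ does not split a $2\times2$ block.* There is an invariant subspace $\mathcal W\subseteq U_S$ of dimension $k$ with $|\det A|_{\mathcal W}|=\mu$. Since $V\succ0$, we may write $v_i=v_i'+v_i''$ with independent Gaussian terms, where $v''_i$ lies in $\mathcal W$ and has covariance $\epsilon I$ there, for some $\epsilon>0$. Put $w_0=0$ and $w_{i+1}=Aw_i+v''_i$.

Condition on the collection $Z$ consisting of $x_0$, all $v'_i$, all observation noises, all link states, and the shared randomness. Then $x_i-w_i$ is fixed. So are all observations of the agents in $S$, because $w_i\in U_S$.

Let $\mathsf m_i$ be the bits that enter $S$ in slot $i$. Given $Z$, they take at most $2^{C_S(i)}$ values, and $\hat x^n_i$ is a function of $\mathsf m_{<i}$. For the given value of $Z$, define the entropy power
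$$\mathsf N_i=\frac1{2\pi e}\,2^{2\mathsf h(w_i\mid\mathsf m_{<i})/k},\qquad \mathsf N_0=0,$$
where $\mathsf h$ is differential entropy on $\mathcal W$.

Conditioning on $\mathsf m_i$ lowers the entropy by at most $C_S(i)$. The noise $v''_i$ is independent of $(w_i,\mathsf m_{\le i})$. The conditional entropy-power inequality [25] states that entropy power is superadditive for conditionally independent summands. Therefore
$$\mathsf N_{i+1}\ge\mu^{2/k}\,2^{-2C_S(i)/k}\,\mathsf N_i+\epsilon .$$
This also holds when $C_S(i)=\infty$.

Gaussian vectors maximize entropy for a given second moment, so $\mathbb E\big[|x_i-\hat x_i^n|^2\mid Z\big]\ge k\mathsf N_i$. Unroll the recursion. Since $p\ge2$, Jensen's inequality, the superadditivity of $x\mapsto x^{p/2}$, and (15) give
$$\mathbb E|x_i-\hat x^n_i|^p\ \ge\ (k\epsilon)^{p/2}\,\pi_{\min}\sum_{s=0}^{i-1}\big(\mu^{p/k}\Lambda_S(p/k)\big)^s .$$
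Boundedness forces $\psi(k):=\mu_k(S)^p\Lambda_S(p/k)^k<1$.

*Case 2: $k$ splits a $2\times2$ block.* Case 1 applies to $k+1$, and also to $k-1$ if $k\ge2$. For $k\ge2$ we have $\mu_k^2=\mu_{k-1}\mu_{k+1}$. Hölder's inequality in (15) gives
$$\Lambda_S(p/k)^{2k}\le\Lambda_S\big(\tfrac p{k-1}\big)^{k-1}\Lambda_S\big(\tfrac p{k+1}\big)^{k+1}.$$
So $\psi(k)^2\le\psi(k-1)\psi(k+1)<1$. For $k=1$, we have $\mu_1^2=\mu_2$ and $\Lambda_S(p)\le\Lambda_S(p/2)$. So $\psi(1)^2\le\psi(2)<1$.

Thus every term of (6) is less than one. ∎

#### F. Proof of Theorem 3

Statement 2 implies statement 3, which implies statement 1 by Theorem 2.

Suppose $\Gamma<1$. Since $\Lambda_{\mathcal V}\equiv1$, the model is globally detectable. Let the agents use at most $\bar\rho$ bits per link and slot. By continuity of the spectral radius, $\Gamma<1$ still holds for a large finite $\bar\rho$.

Choose $\varepsilon>0$ with $2^\varepsilon\max(\frac12,\Gamma)<1$. By the Markov property, given all earlier link states,
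$$\mathbb E\big[2^{p(\delta_b+\varepsilon L)}\mid\text{past}\big]\le2^{p\varepsilon L}\Big(2^{-pL}+\sum_{S,k}\mu_k(S)^{pL/k}\,\big\|\Pi_{S,p/k}^L\big\|_\infty\Big).$$
By Gelfand's formula, the $L$-th root of the right side tends to $\big(2^\varepsilon\max(\frac12,\Gamma)\big)^p<1$. So the right side is at most $1/2$ for all large $L$.

Take the estimator of Theorem 1 with such an $L$. The rates are independent of the field and the noises, so we may apply that theorem conditionally on them. For every agent $n$ and every slot $i$ in block $b$,
$$\mathbb E|x_i-\hat x^n_i|^p\le C_0^p\sum_{s=0}^b\mathbb E\,2^{p\sum_{u=s}^{b-1}(\delta_u+\varepsilon L)}\le C_0^p\sum_{s=0}^b2^{-(b-s)}\le2C_0^p .\qquad∎$$
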